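\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Hardy-Sobolev-Maz'ya inequalities on open sets]{Hardy-Sobolev-Maz'ya inequalities for higher order derivatives on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hardy-Sobolev-Maz'ya inequalities of every order $k$ and every exponent $1<p<\infty$ on arbitrary open subsets of $\R^n$, $n\geq2$, with the mean distance of Davies and Owen. They hold in the whole range of weighted $L^q$ remainders. The constant does not depend on the set and has the optimal order $(q-p)^2$ as $q\downarrow p$. The theorem of Lu and Yang is the case of $p=2$ and a half space. The main tool is an estimate of the local averages of $|\nabla^ku|$ by the Hardy-Rellich deficit. It also determines exactly which Besov norms can serve as remainders, and it gives a Cwikel-Lieb-Rozenblum bound for polyharmonic Hardy operators on arbitrary open sets.
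\end{abstract}

\maketitle

\section{Introduction}

Let $\R^n_+=\{x\in\R^n:x_1>0\}$, $1\leq k<\frac n2$ and $2<q\leq\frac{2n}{n-2k}$. The Hardy-Sobolev-Maz'ya inequality of order $k$ states that, for $u\in C_0^\infty(\R^n_+)$,
\begin{equation}\label{LY}
\int_{\R^n_+}|\nabla^ku|^2dx-\prod_{i=1}^k\frac{(2i-1)^2}{4}\int_{\R^n_+}\frac{u^2}{x_1^{2k}}dx
\geq C\left(\int_{\R^n_+}x_1^{\frac{(n-2k)q}{2}-n}|u|^qdx\right)^{\frac2q}.
\end{equation}
It is due to Maz'ya \cite{maz} for $k=1$ and to Lu and Yang \cite{ly1} for $k\geq2$. The proof in \cite{ly1} identifies the half space with hyperbolic space and uses the Fourier analysis available there. Best constants and extremal functions for \eqref{LY} are studied in \cite{bfl,tt,ly2,lt}.

In the first order case much is known beyond half spaces and beyond $L^2$. Filippas, Maz'ya and Tertikas \cite{fmt} treated smooth convex domains. Frank and Loss \cite{fl} proved the inequality with the critical exponent on arbitrary domains, for $L^p$ norms of the gradient with $2\leq p<n$. They use the mean distance of Davies \cite{da} and Tidblom \cite{ti}, and their constant is independent of the domain. The range $1<p<2$ was settled recently by Banerjee, Kijaczko and Sahu \cite{bks}. See \cite{fp} for first order results with $p\geq n$ and \cite{df} for orders less than one. For $k\geq2$ and $p=2$, the Hardy-Rellich inequality on arbitrary open sets, without a Sobolev term, is a theorem of Owen \cite{ow}.

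\medskip

This leads one to ask for an inequality that covers all orders, all exponents and all open sets at once. We prove such an inequality here. Throughout, $n\geq2$, $k\geq1$ is an integer, $1<p<\infty$, and $\Omega\subsetneq\R^n$ is open. Functions in $C_0^\infty(\Omega)$ are real valued and extended by zero, and $|\nabla^ku|$ is the Euclidean norm of the tensor of all $k$-th derivatives. Let $\sigma$ be the normalized surface measure on $\Sp$, and put
\[
A_{k,p}=\prod_{i=1}^k\Big(i-\frac1p\Big)^p,\qquad \kappa=\int_{\Sp}|e_1|^{kp}d\sigma(e).
\]
The distance in the direction $e=(e_1,\dots,e_n)\in\Sp$ and the mean distance are
\[
d_e(x)=\inf\{|t|:x+te\notin\Omega\},\qquad
D(x)=\left(\frac1\kappa\int_{\Sp}\frac{d\sigma(e)}{d_e(x)^{kp}}\right)^{-\frac1{kp}}.
\]
Both may be infinite, and we read $\infty^0$ as $1$. One has $D=x_1$ on $\R^n_+$, and $D\leq\operatorname{dist}(\cdot,\partial\Omega)$ if $\Omega$ is convex. The Hardy-Rellich deficit of $u$ is
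\begin{equation}\label{def}
\cH(u)=\frac1\kappa\int_\Omega\int_{\Sp}|\partial_e^ku|^pd\sigma(e)dx-A_{k,p}\int_\Omega\frac{|u|^p}{D^{kp}}dx.
\end{equation}
The first term is always comparable to $\int|\nabla^ku|^pdx$. It equals this integral if $k=1$ and, by Plancherel's formula, if $p=2$. The constant $A_{k,p}$ is sharp on $\R^n_+$. Our main result is the following.

\begin{theorem}\label{t1}
Let $p<q<\infty$ and suppose that $s=k-\frac np+\frac nq\geq0$. There is a constant $C=C(n,k,p,q)>0$ such that, for every $\Omega$ and every $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{main}
\cH(u)\geq C\left(\int_\Omega\frac{|u|^q}{D^{sq}}dx\right)^{\frac pq}.
\end{equation}
As $q\downarrow p$, the best such constant lies between two positive multiples of $(q-p)^2$.
\end{theorem}

For $p=2$, $2k<n$ and $2<q\leq\frac{2n}{n-2k}$, this says that
\[
\int_{\Omega}|\nabla^ku|^2dx-\prod_{i=1}^k\frac{(2i-1)^2}{4}\int_{\Omega}\frac{u^2}{D^{2k}}dx
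\geq C\left(\int_{\Omega}D^{\frac{(n-2k)q}{2}-n}|u|^qdx\right)^{\frac2q}.
\]
So \eqref{LY} holds on every open set. The theorems of \cite{fl,bks} on arbitrary domains quoted above are the case $k=1$, $s=0$. Note that $kp\geq n$ is allowed in Theorem \ref{t1}.

The deficit does not control $\|\nabla^ku\|_p$. The key to Theorem \ref{t1} is that it can nevertheless replace this norm in the Hardy-Littlewood-Sobolev inequality. Write
\[
E_r\varphi(x)=\frac1{|B(x,r)|}\int_{B(x,r)}\varphi\,dy,\qquad
I_\alpha\varphi(x)=\int_{\R^n}\frac{\varphi(y)}{|x-y|^{n-\alpha}}dy.
\]

\begin{theorem}\label{t2}
Let $p<q\leq\infty$ and $\alpha=\frac np-\frac nq$. There is a constant $C=C(n,k,p,q)$ such that, for every $\Omega$ and every $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{avg}
\int_0^\infty\Big(r^\alpha\big\|E_r|\nabla^ku|\big\|_{L^q(\R^n)}\Big)^p\frac{dr}r\leq C\,\cH(u).
\end{equation}
If $q<\infty$, we also have the Lorentz space estimate
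\begin{equation}\label{hls}
\big\|I_\alpha|\nabla^ku|\big\|^p_{L^{q,p}(\R^n)}\leq C\,\cH(u).
\end{equation}
\end{theorem}

Recall that $L^{q,p}\subset L^q$. Theorem \ref{t2} gives remainder terms that contain derivatives of $u$, and in the Besov scale it gives all the possible ones.

\begin{corollary}\label{c3}
{\rm(i)} If $0\leq j<k$ and $\frac1q=\frac1p-\frac{k-j}n>0$, then $\|\nabla^ju\|^p_{L^{q,p}}\leq C\,\cH(u)$ on $C_0^\infty(\Omega)$, with $C$ independent of $\Omega$.

{\rm(ii)} Let $s\in\R$ and $1\leq q,m\leq\infty$. If
\begin{equation}\label{range}
q>p,\qquad s=k-\frac np+\frac nq,\qquad m\geq p,
\end{equation}
then $\|u\|^p_{\dot B^s_{q,m}(\R^n)}\leq C\,\cH(u)$ on $C_0^\infty(\Omega)$, with $C$ independent of $\Omega$. If \eqref{range} fails, no such inequality holds on $\R^n_+$.
\end{corollary}

For example, if $p>n$, the choice $q=m=\infty$ bounds the H\"older seminorm of $\nabla^{k-1}u$ of order $1-\frac np$. On convex sets one may use the Euclidean norm and the ordinary distance for all $k$ and $p$.

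\begin{theorem}\label{t4}
For convex $\Omega$, Theorems \ref{t1} and \ref{t2} and Corollary \ref{c3} remain true if $D$ is replaced by $\delta=\operatorname{dist}(\cdot,\partial\Omega)$ and $\cH(u)$ is replaced by
\[
\widetilde\cH(u)=\int_\Omega|\nabla^ku|^pdx-A_{k,p}\int_\Omega\frac{|u|^p}{\delta^{kp}}dx.
\]
\end{theorem}

Our last result bounds the number of negative eigenvalues of the Dirichlet operator $(-\Delta)^k-A_{k,2}D^{-2k}-V$ on an arbitrary open set. For $k=1$ it was proved in \cite{fl}, by an argument that relies on the positivity of the semigroup.

\begin{theorem}\label{t5}
Let $p=2$, $2k<n$ and $0\leq V\in L^{\frac n{2k}}(\Omega)$. If $\cH(u)<\int_\Omega Vu^2dx$ for all nonzero $u$ in an $N$-dimensional subspace of $C_0^\infty(\Omega)$, then
\[
N\leq C(n,k)\int_\Omega V^{\frac n{2k}}dx.
\]
\end{theorem}

We do not determine the exact values of the best constants. For $p\neq2$ and $k\geq2$ we also make no claim about the energy $\|(-\Delta)^{k/2}u\|_p^p$, which differs from the two energies above.

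As in \cite{da,ow,fl}, we start by restricting $u$ to lines. In place of the Gagliardo-Nirenberg argument of \cite{fl}, we then compare two scales. On each line, $\partial_e^ku$ cannot blow up much faster than $d_e^{-1/p}$ unless the deficit is large. Therefore passing from scale $\Lambda r$ to scale $r$ increases $\|E_r|\nabla^ku|\|_q$ by little more than a factor $\Lambda^{\frac1p-\frac1q}$. The weight $r^\alpha$ decreases by the factor $\Lambda^{n(\frac1p-\frac1q)}$, so there is a gain as soon as $n\geq2$.

Section 2 collects some elementary facts, and Section 3 contains the one-dimensional estimates. Theorem \ref{t2} is proved in Section 4 and Theorem \ref{t1} in Section 5. Sections 6 and 7 deal with convex sets and with the eigenvalue bound. All the sharpness assertions are proved in Section 8.

\section{Notations and preliminaries}

We write $a\lesssim b$ if $a\leq Cb$, where $C$ may depend on $n$, $k$ and the exponents, but not on $\Omega$, the functions or the scales.

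\subsection{The convexity remainder}
For $a,b\in\R$ let
\[
\cR(a,b)=|a|^p-|b|^p-p|b|^{p-2}b(a-b)\geq0.
\]

\begin{lemma}\label{lR}
For $0<\varepsilon\leq1$ we have
\begin{align}
|a-b|&\leq\varepsilon|b|+C(p,\varepsilon)\cR(a,b)^{1/p},\label{R1}\\
|b|^{p-1}|a-b|&\leq\varepsilon|b|^p+C(p)\varepsilon^{-1}\cR(a,b).\label{R2}
\end{align}
\end{lemma}
\begin{proof}
The case $b=0$ is clear. By homogeneity we may then assume $b=1$ and $|a-1|>\varepsilon$. The function $\cR(a,1)$ is positive for $a\neq1$. It is comparable to $(a-1)^2$ near $1$ and to $|a|^p$ near infinity. Hence $\cR(a,1)\geq c(p,\varepsilon)|a-1|^p$, and also $\cR(a,1)\geq c(p)\min\{(a-1)^2,|a-1|\}\geq c(p)\varepsilon|a-1|$.
\end{proof}

\subsection{Directional derivatives}
A symmetric tensor $T$ is determined by the values $T(e,\dots,e)$. By compactness and homogeneity, this gives the second of the pointwise bounds
\begin{equation}\label{pol}
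|\partial_e^ku|\leq|\nabla^ku|,\qquad |\nabla^ku|^{1/2}\lesssim\int_{\Sp}|\partial_e^ku|^{1/2}d\sigma(e).
\end{equation}
For $u\in C_0^\infty(\Omega)$, Taylor's formula gives
\begin{equation}\label{tay}
u(x)=\frac{(-1)^k}{(k-1)!}\int_0^\infty t^{k-1}\partial_e^ku(x+te)dt,
\end{equation}
and the integral may be stopped at any $t$ with $x+te\notin\Omega$. Averaging over $e$, we obtain Sobolev's representation
\begin{equation}\label{rep}
u(x)=\int_{\R^n}K(x-y)\cdot\nabla^ku(y)dy,\qquad K(x)=c_{n,k}\frac{x^{\otimes k}}{|x|^n}.
\end{equation}
The kernel satisfies $|\nabla^jK(x)|\lesssim|x|^{k-n-j}$.

\subsection{Averages and Riesz potentials}
For $\varphi\geq0$ and $p<q\leq\infty$, put
\[
a_q(r)=r^{\frac np-\frac nq}\|E_r\varphi\|_q,\qquad
N_q(\varphi)=\left(\int_0^\infty a_q(r)^p\frac{dr}r\right)^{\frac1p}.
\]
Since $a_q(r)\lesssim a_q(r')$ for $r\leq r'\leq2r$, we have
\begin{equation}\label{disc}
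\sup_{r>0}a_q(r)+\Big(\sum_{j\in\mathbb Z}a_q(2^{-j})^p\Big)^{\frac1p}\lesssim N_q(\varphi).
\end{equation}
The next lemma is a version of classical embedding theorems. We include the short proof.

\begin{lemma}\label{lN}
{\rm(i)} If $p<q\leq\infty$, then $N_q(\varphi)\lesssim\|\varphi\|_p$.

{\rm(ii)} If $p<q_1<q<\infty$ and $\alpha=\frac np-\frac nq$, then $\|I_\alpha\varphi\|_{L^{q,p}}\lesssim N_{q_1}(\varphi)+N_\infty(\varphi)$.
\end{lemma}
\begin{proof}
(i) Let $T\varphi(r)=r^{-n/q}\|E_r|\varphi|\|_q$. For $1\leq m<q$, Young's inequality gives $T\varphi(r)\lesssim r^{-n/m}\|\varphi\|_m$. So the sublinear operator $T$ is of weak type $(m,m)$ from $\R^n$ to $((0,\infty),r^{n-1}dr)$. By the Marcinkiewicz theorem it is of strong type $(p,p)$, which is the claim.

(ii) We have $I_\alpha\varphi=c\int_0^\infty r^\alpha E_r\varphi\frac{dr}r$. Estimate the part $r<R$ in $L^{q_1}$ and the part $r>R$ in $L^\infty$. For the decreasing rearrangement this gives
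\[
R^{\frac nq}(I_\alpha\varphi)^*(R^n)\lesssim
\int_0^R\Big(\frac rR\Big)^{\frac n{q_1}-\frac nq}a_{q_1}(r)\frac{dr}r
+\int_R^\infty\Big(\frac Rr\Big)^{\frac nq}a_\infty(r)\frac{dr}r.
\]
Now take the norm in $L^p(dR/R)$ and use Young's inequality on the multiplicative group $(0,\infty)$.
\end{proof}

Finally, let $\Pi_j$, $j\in\mathbb Z$, be the usual smooth Littlewood-Paley projections to frequencies of size $2^j$. The norm of $u$ in $\dot B^s_{q,m}$ is the $\ell^m(\mathbb Z)$ norm of the sequence $2^{js}\|\Pi_ju\|_q$.

\section{Estimates along lines}

In this section $U\subset\R$ is open, $d=\operatorname{dist}(\cdot,\R\setminus U)$ and $f\in C_0^\infty(U)$. We first write the deficit of $f$ as the integral of a nonnegative density $h^p$. This is an iterated form of the familiar ground state representation; compare \cite{ow,fs,fll}.

If $U=\R$, put $h=|f^{(k)}|$. Otherwise, cut each bounded component of $U$ at its midpoint. We call the resulting intervals, and also the unbounded components, the \emph{halves} of $U$. On a half $J$ we use $t=d\in(0,\ell)$ as the coordinate, where $\ell=|J|\leq\infty$. The point $t=0$, which lies outside $U$, is called the \emph{origin} of $J$. Put
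\[
F_j(t)=\frac{f^{(k-j)}(t)}{t^j},\qquad \gamma_j=j-\frac1p,\qquad c_j=(\gamma_1\cdots\gamma_{j-1})^p,
\]
with $c_1=1$ and $F_j(\infty)=0$. Define $h\geq0$ on $J$ by
\begin{equation}\label{h}
h(t)^p=\sum_{j=1}^kc_j\Big[\cR\big(F_{j-1}(t),\gamma_jF_j(t)\big)+\gamma_j^{p-1}|F_j(\ell)|^p\Big].
\end{equation}
Outside the halves put $h=0$.

\begin{lemma}\label{lh}
We have
\begin{equation}\label{id}
\int_U\Big(|f^{(k)}|^p-A_{k,p}\frac{|f|^p}{d^{kp}}\Big)dx=\int_\R h^pdx.
\end{equation}
Moreover, on every half,
\begin{equation}\label{comp}
|F_i|\lesssim|F_j|+h,\qquad 0\leq i,j\leq k.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $U\neq\R$. For $1\leq j\leq k$, differentiation gives
\begin{equation}\label{der}
\big(t|F_j|^p\big)'=p|F_j|^{p-2}F_j\,(F_{j-1}-\gamma_jF_j).
\end{equation}
Therefore
\[
|F_{j-1}|^p-\gamma_j^p|F_j|^p=\cR(F_{j-1},\gamma_jF_j)+\gamma_j^{p-1}\big(t|F_j|^p\big)'.
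\]
Multiply by $c_j$ and sum over $j$. The left side telescopes to $|F_0|^p-A_{k,p}|F_k|^p$. Integrating over each half gives \eqref{id}. By \eqref{R1}, $|F_{j-1}-\gamma_jF_j|\leq\frac12\gamma_j|F_j|+Ch$, and this implies \eqref{comp}.
\end{proof}

Fix $\beta\in(\frac1p,1)$. Given $R>0$, call a half \emph{long} if $\ell\geq5R$, and \emph{short} otherwise. Let $Z$ be the set of origins of long halves, and put
\[
\omega(x)=1+\sum_{z\in Z}\Big(\frac R{|x-z|}\Big)^\beta\one_{\{0<|x-z|<R\}}.
\]
The halves are disjoint, so an interval of length $10R$ contains a bounded number of points of $Z$. Since $\beta<1$, for $0<r\leq R$ the average $\omega^r(x)$ of $\omega$ over $(x-r,x+r)$ satisfies
\[
\omega^r(x)\lesssim1+\sum_{z\in Z}\Big(\frac R{r+|x-z|}\Big)^\beta\one_{\{|x-z|<2R\}}.
\]
If $p<q\leq\infty$, then $\beta>\frac1q$. Hence, on every interval $Q$ of length at most $4R$,
\begin{equation}\label{om}
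\int_Q\omega\,dx\lesssim R,\qquad
\|\omega^r\|_{L^q(Q)}\lesssim R^{\frac1q}\Big(\frac Rr\Big)^{\beta-\frac1q}.
\end{equation}

\begin{lemma}\label{lkey}
For each $R>0$ there is a function $g\geq0$ on $\R$ such that
\begin{equation}\label{k1}
|f^{(k)}(x)|\lesssim\frac{\omega(x)}R\int_{R\leq|\tau|\leq2R}|f^{(k)}(x+\tau)|d\tau+g(x)
\end{equation}
for almost every $x$, and
\begin{equation}\label{k2}
\int_{|x-x_0|<R}g\,dx\lesssim\int_{|x-x_0|<6R}h\,dx\qquad\text{for all }x_0\in\R.
\end{equation}
\end{lemma}
\begin{proof}
If $U=\R$, take $g=h$. Otherwise put $g=0$ outside the halves, and consider a half $J$. We have $tF_1'=(F_0-\gamma_1F_1)-\frac1pF_1$. So \eqref{R1} with $\varepsilon=\beta-\frac1p$ gives
\[
t|F_1'|\leq\beta|F_1|+Ch.
\]
Integrating the derivatives of $t^{\beta}|F_1|$ and $t^{-\beta}|F_1|$, we get
\begin{align}
|F_1(t)|&\leq\Big(\frac\tau t\Big)^\beta|F_1(\tau)|+Ct^{-\beta}\int_t^\tau y^{\beta-1}h(y)dy,&&t<\tau\leq\ell,\label{up}\\
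|F_1(t)|&\leq\Big(\frac t\tau\Big)^\beta|F_1(\tau)|+Ct^{\beta}\int_\tau^ty^{-\beta-1}h(y)dy,&&0<\tau<t.\label{down}
\end{align}
By Fubini's theorem we also have, for finite $L\leq\ell$,
\begin{equation}\label{fub}
\int_0^Lt^{-\beta}\int_t^Ly^{\beta-1}h(y)\,dy\,dt=\frac1{1-\beta}\int_0^Lh\,dy.
\end{equation}

Suppose that $J$ is short. We take $g=|F_0|$ on $J$, so that \eqref{k1} is trivial. By \eqref{h}, $|F_1(\ell)|\lesssim h$ on all of $J$. Thus \eqref{up} with $\tau=\ell$, together with \eqref{fub} and \eqref{comp}, gives
\begin{equation}\label{short}
\int_Jg\lesssim\int_Jh.
\end{equation}

Suppose that $J$ is long. If $t\leq3R$, we average \eqref{up} over $\tau\in[t+R,t+2R]$, where $(\tau/t)^\beta\lesssim\omega$. If $t>3R$, we average \eqref{down} over $\tau\in[t-2R,t-R]$, where $\tau\geq R$ and $t/\tau\leq3$. We then use \eqref{comp} on both sides to replace $F_1$ by $F_0$. This proves \eqref{k1} on $J$ with
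\begin{equation}\label{g}
g(x)=h(x)+\frac{\omega(x)}R\int_{|y-x|\leq2R}h\,dy+\one_{\{t\leq3R\}}\,t^{-\beta}\int_t^{5R}y^{\beta-1}h(y)dy.
\end{equation}
The last term is written in the coordinate of $J$, with $t=d(x)$.

It remains to prove \eqref{k2}. Let $Q=(x_0-R,x_0+R)$. For the first two terms of \eqref{g} the bound follows from \eqref{om}. If a short half meets $Q$, or if the part $0<t\leq5R$ of a long half meets $Q$, then that set lies within distance $6R$ of $x_0$. These sets are disjoint. So \eqref{short} and \eqref{fub} bound the remaining contributions.
\end{proof}

\section{Proofs of Theorem \ref{t2} and Corollary \ref{c3}}

Let $u\in C_0^\infty(\Omega)$ and $G=|\nabla^ku|$. For $e\in\Sp$, we apply Section 3 to the restrictions of $\Omega$ and $u$ to each line parallel to $e$. This defines functions $h_e$, $\omega_e$, $\omega_e^r$ and $g_e$ on $\R^n$, of which the last three depend on $R$. They are measurable in $(x,e)$, because they are given by explicit formulas in $u$ and the lower semicontinuous functions $\inf\{t\geq0:x\pm te\notin\Omega\}$. Put
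\[
H=\left(\int_{\Sp}h_e^p\,d\sigma(e)\right)^{\frac1p}.
\]
By \eqref{id} and Fubini's theorem,
\begin{equation}\label{H}
\|H\|_p^p=\kappa\,\cH(u).
\end{equation}
The following lemma compares the averages of $G$ at two scales.

\begin{lemma}\label{lscale}
Let $p<q\leq\infty$ and $\frac1p<\beta<1$. For $0<r\leq R$,
\[
\|E_rG\|_q\lesssim\Big(\frac Rr\Big)^{\beta-\frac1q}\|E_{4R}G\|_q+\Big(\frac Rr\Big)^n\|E_{7R}H\|_q.
\]
\end{lemma}
\begin{proof}
Let $\overline\omega=\int\omega_e\,d\sigma$ and $\overline g=\int g_e\,d\sigma$. In polar coordinates,
\begin{equation}\label{polar}
\int_{\Sp}\frac1R\int_{R\leq|\tau|\leq2R}G(x+\tau e)\,d\tau\,d\sigma(e)\lesssim E_{2R}G(x).
\end{equation}
Take square roots in \eqref{k1} and integrate over $e$. By \eqref{pol}, the Cauchy-Schwarz inequality and \eqref{polar},
\begin{equation}\label{pt}
G\lesssim\overline\omega\,E_{2R}G+\overline g\qquad\text{a.e. in }\R^n.
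\end{equation}
We apply $E_r$ to the two terms on the right.

Integrating \eqref{k2} over the lines parallel to $e$ that meet $B(x,R)$ gives $\int_{B(x,R)}g_e\lesssim\int_{B(x,7R)}h_e$. Hence
\begin{equation}\label{err}
E_r\overline g\lesssim(R/r)^nE_{7R}H.
\end{equation}

The ball $B(x,r)$ lies in a cylinder of comparable volume whose axis is parallel to $e$. Therefore
\[
E_r\omega_e(x)\lesssim r^{1-n}\int_{\{y\perp e,\ |y|<r\}}\omega_e^r(x+y)dy.
\]
Fix $x_0\in\R^n$. Minkowski's inequality, and \eqref{om} on each line, give
\[
\|E_r\omega_e\|_{L^q(B(x_0,R))}\lesssim\|\omega_e^r\|_{L^q(B(x_0,2R))}\lesssim R^{\frac nq}\Big(\frac Rr\Big)^{\beta-\frac1q}.
\]
By Minkowski's inequality again, the same bound holds for $E_r\overline\omega$. On $B(x_0,2R)$ we have $E_{2R}G\leq2^nE_{4R}G(x_0)$. Consequently
\[
R^{-\frac nq}\big\|E_r(\overline\omega\,E_{2R}G)\big\|_{L^q(B(x_0,R))}\lesssim\Big(\frac Rr\Big)^{\beta-\frac1q}E_{4R}G(x_0).
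\]
The $L^q$ norm of the left side with respect to $x_0$ is a constant multiple of $\|E_r(\overline\omega\,E_{2R}G)\|_q$. Together with \eqref{pt} and \eqref{err}, this proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
Since $n\geq2$ and $q>p$,
\[
\alpha+\frac1q-\frac1p=(n-1)\Big(\frac1p-\frac1q\Big)>0.
\]
So we can choose $\beta\in(\frac1p,1)$ with $\beta<\alpha+\frac1q$. Apply Lemma \ref{lscale} with $R=\Lambda r$, where $\Lambda\geq1$. Multiplying by $r^\alpha$ and taking the norm in $L^p(dr/r)$, we obtain
\[
N_q(G)\leq C\Lambda^{\beta-\frac1q-\alpha}N_q(G)+C\Lambda^{n-\alpha}N_q(H),
\]
with $C$ independent of $\Lambda$. By Lemma \ref{lN}(i), $N_q(G)$ is finite. Fix $\Lambda$ so large that the first coefficient is at most $\frac12$. Then
\[
N_q(G)\lesssim N_q(H)\lesssim\|H\|_p.
\]
In view of \eqref{H}, this is \eqref{avg}. Inequality \eqref{hls} now follows from Lemma \ref{lN}(ii).
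\end{proof}

\begin{proof}[\textbf{Proof of the inequalities in Corollary \ref{c3}}]
Formula \eqref{rep} of order $k-j$, applied to the components of $\nabla^ju$, gives $|\nabla^ju|\lesssim I_{k-j}G$. So (i) follows from \eqref{hls}.

For (ii), write $\Pi_ju=2^{-jk}\Psi_j*\nabla^ku$, where $\Psi_j=2^{jn}\Psi(2^j\cdot)$ and $\Psi$ is a fixed tensor valued Schwartz function. The function $\widetilde\Psi(x)=\sup_{B(x,1)}|\Psi|$ is integrable, and $|\Psi|\leq E_1\widetilde\Psi$. Since $s=k-\alpha$, it follows that
\[
2^{js}\|\Pi_ju\|_q\lesssim2^{-j\alpha}\|E_{2^{-j}}G\|_q.
\]
Now use \eqref{disc}, \eqref{avg} and the inclusion $\ell^p\subset\ell^m$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

By Theorem \ref{t2}, $\cH(u)>0$ for $u\neq0$. So we assume throughout this section that $\cH(u)=1$. For an exponent $q$ as in Theorem \ref{t1}, put
\[
\eta=\frac{q-p}p,\qquad W_q=\int_{\Sp}\int_\Omega\frac{|u|^q}{d_e^{sq}}\,dx\,d\sigma(e).
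\]
Note that
\begin{equation}\label{sq}
sq=kp+(kp-n)\eta.
\end{equation}
We first bound $W_q$ for large $q$, then for all $q$, and finally we pass from $d_e$ to $D$.

\begin{lemma}\label{llarge}
If $kp<n$, then $W_q\lesssim1$ for $q=\frac{np}{n-kp}$. If $kp\geq n$, then $W_q\lesssim1$ for every sufficiently large $q$.
\end{lemma}
\begin{proof}
In the first case $s=0$, and Corollary \ref{c3}(i) applies. Let $kp\geq n$ and let $j_0$ be the integer part of $k-\frac np$. For large $q$,
\[
j_0+\frac1q<s\leq j_0+1.
\]
Put $\alpha=k-s$. Let $x\in\Omega$, $z\notin\Omega$ and $t=|x-z|$. Since $u$ vanishes near $z$, we may differentiate \eqref{rep} under the integral sign at $z$, and all the derivatives are zero. Hence \eqref{rep} remains true if we subtract from $K(x-y)$ its Taylor polynomial in $x$ of degree $j_0$ at $z$.

For $|y-z|\geq2t$, the new kernel is bounded by a multiple of
\[
t^{j_0+1}|y-z|^{k-n-j_0-1}\lesssim t^s|x-y|^{\alpha-n}.
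\]
For $|y-z|<2t$ we have $|K(x-y)|\lesssim t^s|x-y|^{\alpha-n}$, and the Taylor polynomial is bounded by a multiple of $t^{j_0}|y-z|^{k-n-j_0}$. Thus
\begin{equation}\label{two}
\frac{|u(x)|}{t^s}\lesssim I_\alpha G(x)+t^{j_0-s}\int_0^{4t}r^{k-j_0}E_rG(z)\frac{dr}r.
\end{equation}

Now let $x$ run over a half $J$ on some line, with origin $z$ and length $\ell$. Since $(s-j_0)q>1$, Hardy's inequality bounds the integral over $J$ of the $q$-th power of the last term in \eqref{two} by a multiple of
\[
\int_0^{4\ell}\big(r^\alpha E_rG(z)\big)^qdr\lesssim\int_0^\infty r^{\alpha q}\int_J(E_{2r}G)^q\,dt\,\frac{dr}r.
\]
Here we used that $E_rG(z)\leq2^nE_{2r}G$ on the part $0<t<r/4$ of $J$. Lines contained in $\Omega$ contribute nothing to $W_q$, because $s>0$. Summing over the halves and integrating over lines and directions, we get
\[
W_q\lesssim\|I_\alpha G\|_q^q+\int_0^\infty\big(r^\alpha\|E_rG\|_q\big)^q\frac{dr}r.
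\]
Both terms are bounded, by Theorem \ref{t2} and \eqref{disc}.
\end{proof}

\begin{lemma}\label{lsmall}
Let $q_0$ be an exponent given by Lemma \ref{llarge}. Then $W_q\leq C\eta^{-2}$ for $p<q\leq q_0$, where $C=C(n,k,p,q_0)$.
\end{lemma}
\begin{proof}
We may assume $q<q_0$, so that $s>0$. The constants in this proof do not depend on $q$. On a half $J$ put
\[
\Phi=t|F_k|^p,\qquad\mu=t^{n-1}\Phi,\qquad\phi=\min\{\mu,1\}^\eta.
\]
By \eqref{sq}, $|u|^qt^{-sq}=|F_k|^p\mu^\eta$. The function $\Phi\phi$ is Lipschitz. Its derivative equals $\Phi'$ almost everywhere on $\{\mu\geq1\}$, and on $\{\mu<1\}$ it equals
\[
(1+\eta)\Phi'\phi+(n-1)\eta|F_k|^p\mu^\eta.
\]
Consider the finite quantities
\[
X=\int_{J\cap\{\mu<1\}}|F_k|^p\mu^\eta dt,\qquad Y=\int_{J\cap\{\mu\geq1\}}|F_k|^pdt.
\]
Integrating $(\Phi\phi)'$ over $J$, with $\Phi(\infty)=0$, gives
\begin{equation}\label{X}
(n-1)\eta X\leq\Phi(\ell)+(1+\eta)\int_J|\Phi'|\phi\,dt.
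\end{equation}
By \eqref{h}, $\Phi(\ell)\leq C\int_Jh^p$. By \eqref{der} and \eqref{R2}, with $\varepsilon$ a small multiple of $\eta$,
\[
(1+\eta)|\Phi'|\leq\frac\eta2|F_k|^p+\frac C\eta h^p.
\]
Inserting these bounds into \eqref{X} and using $n\geq2$, we find $X\leq Y+C\eta^{-2}\int_Jh^p$. With $\eta_0=(q_0-p)/p$, it follows that
\[
\int_J|F_k|^p\mu^\eta dt\leq\frac C{\eta^2}\int_Jh^pdt+2\int_J|F_k|^p\mu^{\eta_0}dt.
\]
Sum over the halves and integrate over lines and directions. By \eqref{H}, we get $W_q\leq C\eta^{-2}+2W_{q_0}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Fix $q_0$ as in Lemma \ref{llarge}. We claim that
\begin{equation}\label{goal}
\int_\Omega\frac{|u|^q}{D^{sq}}dx\leq\frac{C(n,k,p,q_0)}{\eta^2},\qquad p<q\leq q_0.
\end{equation}
This gives \eqref{main} for every admissible $q$. Since $p/q<1$, it also shows that the best constant is at least $c(q-p)^2$ for $q$ near $p$. The matching upper bound is proved in Section 8.

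If $kp\geq n$, then $sq\geq kp$ by \eqref{sq}. Jensen's inequality gives $D^{-sq}\leq C\int d_e^{-sq}d\sigma$, and \eqref{goal} follows from Lemma \ref{lsmall}.

Let $kp<n$, so that $q_0=\frac{np}{n-kp}$. Put $\theta=\frac{sq}{kp}\in[0,1)$. Then $q=\theta p+(1-\theta)q_0$ and
\begin{equation}\label{int}
\frac{|u|^q}{D^{sq}}=\Big(\frac{|u|^p}{D^{kp}}\Big)^\theta|u|^{(1-\theta)q_0}.
\end{equation}
By \eqref{comp}, for almost every $(x,e)\in\Omega\times\Sp$,
\[
\frac{|u|}{d_e^k}\lesssim|\partial_e^ku|+h_e,\qquad|\partial_e^ku|\lesssim\frac{|u|}{d_e^k}+h_e.
\]
Both inequalities are trivial if $d_e=\infty$. The first one gives $|u|^pD^{-kp}\lesssim G^p+H^p$. If $\theta\geq\frac12$, the second one, together with \eqref{pol} and Jensen's inequality, gives
\[
G^{p\theta}\lesssim\int_{\Sp}|\partial_e^ku|^{p\theta}d\sigma\lesssim\int_{\Sp}\frac{|u|^{p\theta}}{d_e^{sq}}d\sigma+H^{p\theta},
\]
uniformly in $\theta$. Hence, by \eqref{int} and H\"older's inequality,
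\[
\int_\Omega\frac{|u|^q}{D^{sq}}dx\leq CW_q+C\|H\|_p^{p\theta}\,W_{q_0}^{1-\theta}\leq\frac C{\eta^2}.
\]
So \eqref{goal} holds for $\theta\geq\frac12$. It holds for $\theta=0$ by Lemma \ref{llarge}. H\"older's inequality and \eqref{int} then give it for $0<\theta<\frac12$.
\end{proof}

\section{Proof of Theorem \ref{t4}}

Let $\Omega$ be convex. For $x\in\Omega$ there is a supporting hyperplane at distance $\delta(x)$ from $x$. If $\xi$ is its unit normal, then
\begin{equation}\label{supp}
d_e(x)\leq\frac{\delta(x)}{|e\cdot\xi|}.
\end{equation}
In particular $D\leq\delta$. Moreover $|\nabla\delta|=1$ almost everywhere, and $\nu=-\Delta\delta$ is a nonnegative measure in $\Omega$ because $\delta$ is concave.

In this section put
\[
v_j=|\nabla^{k-j}u|,\quad F_j=\frac{v_j}{\delta^j},\quad
\widetilde F_{j-1}=\frac{\nabla\delta\cdot\nabla v_j}{\delta^{j-1}},\quad\Phi_j=\delta F_j^p.
\]
The functions $v_j$ are Lipschitz and $|\nabla v_j|\leq v_{j-1}$, so $|\widetilde F_{j-1}|\leq F_{j-1}$. In place of \eqref{der} we have
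\[
\nabla\delta\cdot\nabla\Phi_j=pF_j^{p-1}(\widetilde F_{j-1}-\gamma_jF_j).
\]
As in Lemma \ref{lh}, it follows that $\widetilde\cH(u)=\sum_{j=1}^kc_jT_j$, where
\begin{equation}\label{T}
\begin{split}
T_j&=\int_\Omega\big(F_{j-1}^p-\gamma_j^pF_j^p\big)dx\\
&\geq\int_\Omega\cR(\widetilde F_{j-1},\gamma_jF_j)dx+\gamma_j^{p-1}\int_\Omega\Phi_j\,d\nu\geq0.
\end{split}
\end{equation}
Keep only $T_1$ and use $G^p\geq(G-|\nabla v_1|)^p+|\nabla v_1|^p$. This gives
\[
\widetilde\cH(u)\geq\big\|G-|\nabla v_1|\big\|_p^p+\int_\Omega\Big(|\nabla v_1|^p-A_{1,p}\frac{v_1^p}{\delta^p}\Big)dx.
\]
By Lemma \ref{lN}(i), the first term controls $N_q(G-|\nabla v_1|)^p$. The second term controls $N_q(|\nabla v_1|)^p$. To see this, apply Theorem \ref{t2} with $k=1$ to mollifications of $v_1$, use $D\leq\delta$, and pass to the limit with Lemma \ref{lN}(i). Therefore $N_q(G)^p\lesssim\widetilde\cH(u)$ for $p<q\leq\infty$. Inequality \eqref{hls} and the inequalities in Corollary \ref{c3} follow from this as before.

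Now let $q$ and $s$ be as in Theorem \ref{t1}, and put $\alpha=k-s$. Use \eqref{tay} for $e$ or $-e$, stopping the integral at $d_e(x)$. By \eqref{supp},
\[
|e\cdot\xi|^s\frac{|u(x)|}{\delta(x)^s}\lesssim\int_\R|t|^{\alpha-1}G(x+te)dt.
\]
Averaging over $e$ gives $\delta^{-s}|u|\lesssim I_\alpha G$. Hence $\|\delta^{-s}u\|_q^p\lesssim\widetilde\cH(u)$.

To obtain the order $(q-p)^2$, normalize $\widetilde\cH(u)=1$, fix an admissible exponent $q_0$ and let $p<q<q_0$. Put $\mu=\delta^{n-1}\Phi_k$ and $\phi=\min\{\mu,1\}^\eta$, and define $X$ and $Y$ as in Lemma \ref{lsmall}, with integrals over $\Omega$. Since
\[
\int_\Omega\nabla\delta\cdot\nabla(\Phi_k\phi)dx=\int_\Omega\Phi_k\phi\,d\nu\leq\int_\Omega\Phi_k\,d\nu,
\]
the computation leading to \eqref{X} now gives
\[
(n-1)\eta X\leq\int_\Omega\Phi_k\,d\nu+(1+\eta)\int_\Omega|\nabla\delta\cdot\nabla\Phi_k|\phi\,dx.
\]
By \eqref{R2} and \eqref{T} with $j=k$, we get $X\leq Y+C\eta^{-2}$. Together with the inequality for $q_0$, this yields $\int_\Omega|u|^q\delta^{-sq}dx\leq C\eta^{-2}$, with $C$ independent of $q$. The sharpness assertions are proved in Section 8. \qed

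\section{Proof of Theorem \ref{t5}}

Let $p=2$ and $2k<n$. We prove a pointwise estimate in the manner of Hedberg \cite{he} and deduce a Sobolev inequality for orthonormal systems. Inequalities of the latter type go back to Lieb \cite{li}; see also Rumin \cite{ru}.

Let $M_e$ be the one-dimensional Hardy-Littlewood maximal operator in the direction $e$, and put
\[
P_u(x)=\int_{\Sp}M_eh_e(x)\,d\sigma(e).
\]
The maximal theorem and \eqref{H} give $\|P_u\|_2^2\lesssim\cH(u)$. Since $\cR(a,b)=(a-b)^2$ for $p=2$, formula \eqref{h} shows that $h_e(x)$ is a seminorm in $u$. So $P_u(x)$ is a seminorm in $u$ as well, possibly taking the value $\infty$.

\begin{lemma}\label{lhed}
For all $x\in\R^n$ and $R>0$,
\[
|u(x)|\lesssim R^{k-\frac n2}\cH(u)^{\frac12}+R^kP_u(x).
\]
\end{lemma}
\begin{proof}
By Theorem \ref{t2} with $q=\infty$ and \eqref{disc},
\begin{equation}\label{sup}
E_rG\lesssim r^{-\frac n2}\cH(u)^{\frac12},\qquad r>0.
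\end{equation}
Average \eqref{tay} over $e$ and split the integral at $t=R$. The part $t>R$ is bounded by a multiple of
\[
\sum_{i\geq1}(2^iR)^kE_{2^iR}G(x)\lesssim R^{k-\frac n2}\cH(u)^{\frac12}.
\]
For the part $t<R$, Lemma \ref{lkey} at scale $2R$ and \eqref{om} give
\[
\int_0^R|\partial_e^ku(x+te)|dt\lesssim\int_{R\leq|\tau|\leq5R}G(x+\tau e)d\tau+R\,M_eh_e(x).
\]
So this part is bounded by a multiple of $R^kE_{5R}G(x)+R^kP_u(x)$. We conclude by using \eqref{sup} again.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t5}}]
Choose a basis $u_1,\dots,u_N$ of the subspace which is orthonormal for the positive definite quadratic form $\cH$. Put $\rho=\sum u_i^2$ and $S=\sum P_{u_i}^2$. Then $\int S\,dx\lesssim N$.

Fix $x$ with $\rho(x)>0$, and apply Lemma \ref{lhed} to $u=\rho(x)^{-1/2}\sum u_i(x)u_i$. This function satisfies $\cH(u)=1$, $u(x)=\rho(x)^{1/2}$ and $P_u(x)\leq S(x)^{1/2}$. Hence
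\[
\rho(x)\lesssim R^{2k-n}+R^{2k}S(x),\qquad R>0.
\]
Optimizing in $R$ gives $\rho^{\frac n{n-2k}}\lesssim S$. Therefore
\[
N=\sum_{i=1}^N\cH(u_i)\leq\int_\Omega V\rho\,dx\leq\|V\|_{\frac n{2k}}\|\rho\|_{\frac n{n-2k}}\lesssim\|V\|_{\frac n{2k}}N^{1-\frac{2k}n},
\]
which is the stated bound.
\end{proof}

\section{Sharpness on the half space}

Let $\Omega=\R^n_+$ and write $x=(x_1,x')$. Fix a nonzero $\chi\in C_0^\infty(\R^{n-1})$, and fix $\psi\in C_0^\infty(-2,-1)$ with $0\leq\psi\leq1$ and $\psi=1$ near $-\frac32$. For $L\geq1$ put
\[
w(\tau)=\psi(\tau/L)^{2k},\qquad f(t)=t^{k-\frac1p}w(\log t),\qquad u_L(x)=f(x_1)\chi(x').
\]

\begin{lemma}\label{ltest}
We have $\cH(u_L)+\widetilde\cH(u_L)\lesssim L^{-1}$.
\end{lemma}
\begin{proof}
With $\tau=\log t$,
\[
f^{(k)}(t)=t^{-\frac1p}\prod_{i=1}^k(\partial_\tau+\gamma_i)w=A_{k,p}^{1/p}\,t^{-\frac1p}(w+B),
\]
where $B$ is a fixed linear combination of $w',\dots,w^{(k)}$. Therefore
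\[
\int_0^\infty\Big(|f^{(k)}|^p-A_{k,p}\frac{|f|^p}{t^{kp}}\Big)dt
=A_{k,p}\int_{-2L}^{-L}\big(pw^{p-1}B+\cR(w+B,w)\big)d\tau.
\]
The integral of $w^{p-1}w'$ vanishes, and the higher derivatives of $w$ are $O(L^{-2})$. Also $|B|\lesssim L^{-1}w^{1/2}$. Where $w>0$, this gives
\[
\cR(w+B,w)\lesssim w^{p-2}B^2+\one_{\{p>2\}}|B|^p\lesssim L^{-2}.
\]
So the one-dimensional deficit of $f$ is $O(L^{-1})$, while $\|f^{(k)}\|_p^p=O(L)$.

Every $k$-th derivative of $u_L$ other than $\partial_1^ku_L$ has $L^p$ norm $O(e^{-L})$. Hence the first terms of $\cH(u_L)$ and $\widetilde\cH(u_L)$ both equal $\|\chi\|_p^p\|f^{(k)}\|_p^p+O(Le^{-L})$. The lemma follows.
\end{proof}

Since $\int|u_L|^px_1^{-kp}dx\gtrsim L$, the constant $A_{k,p}$ cannot be increased. The two arguments below apply equally to $\cH$ and $\widetilde\cH$, so they also finish the proof of Theorem \ref{t4}.

\begin{proof}[\textbf{End of the proof of Theorem \ref{t1}}]
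Let $\eta=(q-p)/p$ be small and take $L=1/\eta$. Then
\[
\int_{\R^n_+}\frac{|u_L|^q}{x_1^{sq}}dx=\|\chi\|_q^q\int_{-2L}^{-L}w(\tau)^qe^{(n-1)\eta\tau}d\tau\geq cL,
\]
with $c$ independent of $q$. Moreover $L^{p/q}\geq cL$. By Lemma \ref{ltest}, the best constant in \eqref{main} is at most $CL^{-2}=C\eta^2$.
\end{proof}

\begin{proof}[\textbf{End of the proof of Corollary \ref{c3}}]
Suppose that $\|u\|^p_{\dot B^s_{q,m}}\leq C\,\cH(u)$ on $C_0^\infty(\R^n_+)$, and fix a nonzero $v$ in this class. The dilations $v_i(x)=2^{i(\frac np-k)}v(2^ix)$, $i\in\mathbb Z$, all have the same deficit. This forces $s=k-\frac np+\frac nq$.

Take the sum of $N$ translates of $v$ parallel to the boundary, and let their mutual distances tend to infinity. The deficit is $N\cH(v)$, and for each $j$ the $L^q$ norm of the $j$-th projection tends to $N^{1/q}\|\Pi_jv\|_q$. Hence $q\geq p$.

Suppose that $q=p$, so that $s=k$. Let $r=e^{-3L/2}$, and let $\Theta_r$ be the difference operator of order $k+1$ and step $r$ in the variable $x_1$. For large $L$, we have $u_L=x_1^{k-1/p}\chi(x')$ when $r\leq x_1\leq(k+3)r$. Since $k-\frac1p$ is not an integer, $|\Theta_ru_L|\gtrsim r^{k-1/p}|\chi|$ for $r<x_1<2r$. By Bernstein's inequality,
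\[
r^k\lesssim\|\Theta_ru_L\|_p\lesssim\sum_{j\in\mathbb Z}\min\{1,(2^jr)^{k+1}\}\|\Pi_ju_L\|_p\lesssim r^k\|u_L\|_{\dot B^k_{p,\infty}}.
\]
This contradicts Lemma \ref{ltest}. Thus $q>p$.

Finally, let $b_j=2^{js}\|\Pi_jv\|_q$. By Section 4 this sequence belongs to $\ell^p$, so $b_j\to0$ as $|j|\to\infty$. The corresponding sequence for $v_i$ is $(b_{j-i})_j$. For large $M$, the functions $v_M,v_{2M},\dots,v_{NM}$ have disjoint supports, and their sum has deficit $N\cH(v)$. As $M\to\infty$, the lower limit of the Besov norm of this sum is at least $N^{1/m}\max_jb_j$. Since $N$ is arbitrary, $m\geq p$.
\end{proof}

\end{document}
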